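\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\newcommand{\R}{\mathbf{R}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Area}{\operatorname{Area}}

\begin{document}

\begin{center}
{\Large A short proof of Uchiyama's formula for\\[1mm]
the expected area of the pinned Wiener sausage}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip6mm
\noindent
{\it key words}: Wiener sausage, Brownian bridge, Ramanujan's function, soft obstacle, Duhamel formula

\begin{abstract}
We give a short proof of Uchiyama's two-term formula for the mean area covered by a disc moving along a planar Brownian bridge from $0$ to $\x$ in time $t$, uniformly for $|\x|=O(\sqrt t)$. When the disc is replaced by a bounded potential, the pinned and the free means are integrals of elementary functions against one and the same finite measure. This reduces the pinned problem to the free one, which is settled by a contour integral. We also correct the second term of Uchiyama's formula for the free motion.
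\end{abstract}

\section{Introduction}

Let $B_t$ be a standard planar Brownian motion with $B_0=0$. For $r>0$ its Wiener sausage is the open set
\[
S^{(r)}_t=\bigcup_{0\le s\le t}\{\z\in\R^2:|\z-B_s|<r\}.
\]
We study the free and the pinned mean areas
\[
A^{(r)}(t)=E[\Area(S^{(r)}_t)],\qquad
A^{(r)}(t,\x)=E[\Area(S^{(r)}_t)\mid B_t=\x].
\]
Write $\lg$ for the natural logarithm and $\x^2$ for $|\x|^2$. Let $\kappa=2e^{-2\gamma}$, with $\gamma$ Euler's constant, and let
\[
N(\lambda)=\int_0^\infty\frac{e^{-\lambda u}}{(\lg u)^2+\pi^2}\,\frac{du}{u}
\]
be Ramanujan's function. We prove two theorems. The second is the main result of Uchiyama \cite{U}, in its original form.

\begin{Thm}\label{thm1}
The function $A^{(r)}(t)$ is smooth for $t>0$. As $t\to\infty$,
\begin{align}
\frac{d}{dt}A^{(r)}(t)&=2\pi N\Big(\frac{\kappa t}{r^2}\Big)+\frac{2\pi r^2}{t(\lg t)^2}+O\Big(\frac1{t(\lg t)^3}\Big),\label{A1}\\
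\frac{d^2}{dt^2}A^{(r)}(t)&=-\frac{2\pi}{t(\lg t)^2}+O\Big(\frac1{t(\lg t)^3}\Big),\label{A2}
\end{align}
and as $t\to0$,
\begin{equation}\label{A0}
\frac{d}{dt}A^{(r)}(t)=r\sqrt{\frac{2\pi}{t}}+\frac\pi2+O(\sqrt t\,).
\end{equation}
\end{Thm}

\begin{Thm}\label{thm2}
Fix $M>1$. As $t\to\infty$,
\[
A^{(r)}(t,\x)=2\pi tN\Big(\frac{\kappa t}{r^2}\Big)
+\frac{\pi\x^2}{(\lg t)^2}\bigg[\lg\Big(\frac{t}{\x^2\vee1}\Big)+O(1)\bigg]+O(1),
\]
and both error terms are uniform in $|\x|<M\sqrt t$.
\end{Thm}

The point of this paper is that Theorem \ref{thm2} follows from Theorem \ref{thm1} by an elementary argument. Lemma \ref{lem4} expresses the pinned mean, up to a bounded error, through the first two derivatives of the free mean. For $\x=0$ it says simply that
\[
A^{(r)}(t,0)=t\,\frac{d}{dt}A^{(r)}(t)+O(1).
\]

\medskip\noindent
{\sc Remark 1.} Theorem 1.1 of \cite{U} consists of (\ref{A0}) and a version of (\ref{A1}). In the arXiv text the second term of (\ref{A1}) is given as $4\pi r^2/[t(\lg(t/r^2))^3]$. This is due to a sign error in the expansion of $K_1$ in equation (2.13) there, where $-g+\frac12$ should read $-g-\frac12$. The wrong sign cancels the term $-1/\ell$ of (\ref{small}) below. Theorem \ref{thm2} is not affected.

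\medskip
Expansions of the free mean in powers of $1/\lg t$ go back to Spitzer \cite{S} and Le Gall \cite{LG}. For the bridge with $\x=0$, van den Berg and Bolthausen \cite{BB} found three terms for a disc, and McGillivray \cite{M} obtained the whole expansion for non-polar compact sets by scattering theory. The errors in these expansions are of size $t/(\lg t)^n$, against $O(1)$ in Theorem \ref{thm2} at $\x=0$. Uchiyama's later paper \cite{U3} allows general sets and distant endpoints, but gives only the leading term.

The only earlier proof of Theorem \ref{thm2} that we know is the one in \cite{U}. It stops the bridge on first hitting a disc and estimates the resulting space-time integral region by region. For this it needs the uniform asymptotics of the hitting time density from \cite{U2}, the parabolic Harnack inequality, an estimate on the hitting place, and a second Laplace inversion. None of these is used here.

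Our model is the counting argument for the range of a random walk: the number of distinct sites equals the number of visits minus the number of pairs of successive visits to the same site. This expresses the mean range through the law of the first return time; see \cite{DE} for free walks and \cite{H,U1} for pinned ones. It is remarked in \cite{U} that such expressions are not available for Brownian motion. We obtain them by following Kac \cite{K} in replacing the disc by a potential of height $\beta$, and then using the second-order Duhamel formula. Both devices are classical. What makes them sufficient is that the resulting identities, taken at $t=1$, themselves supply the bounds needed to let $\beta\to\infty$. For Theorem \ref{thm1} we use the same Laplace transform as \cite{U} and invert it on a Hankel contour, as is customary in heat conduction (cf.\ \cite{RS}).

We write $a\wedge b$ and $a\vee b$ for minimum and maximum, $p_t(\x)=(2\pi t)^{-1}e^{-\x^2/2t}$ for the heat kernel, and $C$ for absolute constants. By scaling,
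\[
A^{(r)}(t)=r^2A^{(1)}(t/r^2),\qquad A^{(r)}(t,\x)=r^2A^{(1)}(t/r^2,\x/r).
\]
The resulting changes in the logarithms are absorbed by the stated errors. We therefore take $r=1$ and drop the superscript.

Section 2 contains the proof of Theorem \ref{thm1}. The identities for a bounded potential are derived in Section 3, and Theorem \ref{thm2} is deduced in Section 4.

\section{Proof of Theorem \ref{thm1}}

We use the following facts on the modified Bessel functions in $\operatorname{Re}k>0$ (\cite{W}, \S\S3.71, 7.23, 15.7): $K_0$ has no zeros there, $K_0'=-K_1$, $(kK_1)'=-kK_0$, and
\begin{align*}
K_0(k)&=\sum_{j\ge0}\frac{(k/2)^{2j}}{(j!)^2}\Big(\sum_{m=1}^j\frac1m-\gamma-\lg\frac k2\Big),\\
K_n(k)&=\sqrt{\frac{\pi}{2k}}\,e^{-k}\Big(1+\frac{4n^2-1}{8k}+O(|k|^{-2})\Big)\qquad(|k|\to\infty).
\end{align*}

Put $k=\sqrt{2\lambda}$. For Brownian motion started at $\z$, $|\z|>1$, the hitting time $\sigma$ of the unit disc satisfies $E_\z[e^{-\lambda\sigma}]=K_0(k|\z|)/K_0(k)$ (\cite{IM}, \S7.2). Since $A(t)-\pi=\int_{|\z|>1}P_\z[\sigma<t]\,d\z$, we get
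\[
\int_0^\infty(A(t)-\pi)e^{-\lambda t}\,dt=\frac{2\pi\Phi(\lambda)}{\lambda},
\qquad \Phi(\lambda)=\frac{K_1(k)}{kK_0(k)}.
\]
The function $\Phi$ is analytic in $|\arg\lambda|<\pi$, and
\begin{equation}\label{large}
\Phi(\lambda)=\frac1{\sqrt{2\lambda}}+\frac1{4\lambda}+O(|\lambda|^{-3/2})\qquad(|\lambda|\to\infty).
\end{equation}
Put $\ell=\lg(\kappa/\lambda)$. As $\lambda\to0$, the series for $K_0$ and its derivative give
\[
2K_0(k)=\ell+\tfrac12\lambda(\ell+2)+O(|\lambda^2\ell|),\qquad
kK_1(k)=1-\tfrac12\lambda(\ell+1)+O(|\lambda^2\ell|),
\]
and division yields
\begin{equation}\label{small}
\Phi(\lambda)=\frac1{\lambda\ell}-\frac12-\frac1\ell-\frac1{\ell^2}+O(|\lambda|).
\end{equation}

Let $\cH$ be the boundary of $\{|\zeta|\ge1,\ |\arg\zeta|\le3\pi/4\}$, run from the lower ray to the upper one. By (\ref{large}) the Laplace inversion integral converges absolutely and can be moved to any dilate of $\cH$. There it can be differentiated in $t$ as often as we wish. Hence $A$ is smooth and
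\begin{equation}\label{inv}
A'(t)=\frac1{it}\int_{\cH}\Phi(\lambda)e^\zeta d\zeta,\qquad
A''(t)=\frac1{it}\int_{\cH}\lambda\Phi(\lambda)e^\zeta d\zeta
\qquad(\lambda=\zeta/t).
\end{equation}
Hankel's formula states that $\int_{\cH}\zeta^{-c}e^\zeta d\zeta=2\pi i/\Gamma(c)$. Inserting (\ref{large}) in (\ref{inv}) and taking $c=\frac12$ and $c=1$, we obtain (\ref{A0}).

Now let $t$ be large. Then $|\ell|\ge1$ for $\zeta\in\cH$. The expansion (\ref{small}) holds uniformly on the whole contour, because all its terms are bounded on the parts of the rays away from $\lambda=0$. Its first term gives Ramanujan's function. Indeed, collapse $\cH$ onto the two sides $\zeta=-\kappa tu\pm i0$ of the negative axis, where $\ell=-\lg u\mp i\pi$. The pole $\zeta=\kappa t$ is not crossed, and a small circle around $0$ contributes nothing in the limit, so
\[
\frac1i\int_{\cH}\frac{e^\zeta}{\zeta\ell}\,d\zeta=2\pi N(\kappa t).
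\]
For the other terms write $\ell=\lg t-\lg(\zeta/\kappa)$. Since $(\lg t)/|\ell|\le1+|\lg(\zeta/\kappa)|$, we have uniformly on $\cH$
\[
\frac1\ell=\frac1{\lg t}+\frac{\lg(\zeta/\kappa)}{(\lg t)^2}+O\Big(\frac{|\zeta|}{(\lg t)^3}\Big),
\qquad
\frac1{\ell^2}=\frac1{(\lg t)^2}+O\Big(\frac{|\zeta|}{(\lg t)^3}\Big).
\]
Hankel's formula and its derivative at $c=0$ give $\int_{\cH}e^\zeta d\zeta=0$ and $\int_{\cH}e^\zeta\lg\zeta\,d\zeta=-2\pi i$. Therefore
\[
\frac1i\int_{\cH}\frac{e^\zeta}{\ell}\,d\zeta=-\frac{2\pi}{(\lg t)^2}+O\Big(\frac1{(\lg t)^3}\Big),
\qquad
\int_{\cH}\frac{e^\zeta}{\ell^2}\,d\zeta=O\Big(\frac1{(\lg t)^3}\Big).
\]
Substituting (\ref{small}) in (\ref{inv}) now gives (\ref{A1}). It also gives (\ref{A2}), since $\lambda\Phi(\lambda)=1/\ell+O(|\zeta|^2/t)$. \qed

\medskip
We record two consequences:
\begin{equation}\label{crude}
\lim_{t\to\infty}A'(t)=0,\qquad |A''(s)|\le\frac{C}{s(\lg 2s)^2}\quad(s\ge1).
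\end{equation}

\section{Preliminary results on the sausage of a bounded potential}

For $\beta>0$ let $V$ be $\beta$ times the indicator function of the open unit disc, and put
\[
W_t=\int_{\R^2}\Big(1-e^{-\int_0^tV(B_u-\z)\,du}\Big)d\z .
\]
The integral in the exponent is positive exactly when $\z\in S_t$, so $W_t$ increases to $\Area(S_t)$ as $\beta\to\infty$. Consequently
\[
A_\beta(t):=E[W_t]\uparrow A(t),\qquad
A_\beta(t,\x):=E[W_t\mid B_t=\x]\uparrow A(t,\x).
\]
The limits are finite because $\Area(S_t)\le\pi(1+\max_{u\le t}|B_u|)^2$.

In place of the first return law of a random walk we use the measure $\nu=\nu_\beta$ on $(0,\infty)\times\R^2$ defined by
\[
\nu(ds\,d\y)=E[Y_s;\,B_s\in d\y]\,ds,\qquad
Y_s=\int_{\R^2}V(\xi)\,e^{-\int_0^sV(\xi+B_u)\,du}\,V(\xi+B_s)\,d\xi .
\]
It is carried by $\{|\y|\le2\}$, and it is invariant under $\y\mapsto-\y$ because $V$ is even. Planar Brownian motion spends infinite time in every disc, so integrating first in $s$ shows that $\nu$ has total mass $\int V=\pi\beta$. Put
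\[
w(u,\x)=e^{-\x^2/2u}\quad(u>0),\qquad w(u,\x)=0\quad(u\le0).
\]

\begin{Lem}\label{lem1}
For all $t>0$ and $\x\in\R^2$,
\begin{align}
A_\beta(t)&=\int(s\wedge t)\,d\nu,\label{free}\\
A_\beta(t,\x)&=\frac{t}{w(t,\x)}\int\big[w(t,\x)-w(t-s,\x-\y)\big]\,d\nu.\label{pinned}
\end{align}
\end{Lem}

\begin{proof}
For bounded measurable $f$, integrating first in $v$ and then in $u$ shows that
\[
1-e^{-\int_0^tf}=\int_0^tf(u)\,du-\iint_{0<u<v<t}f(u)\,e^{-\int_u^vf}f(v)\,du\,dv .
\]
Take $f(u)=V(B_u-\z)$ and integrate in $\z$. With $\xi=B_u-\z$ and $s=v-u$ this gives
\begin{equation}\label{path}
W_t=\pi\beta t-\int_0^tds\int_0^{t-s}Y_{u,s}\,du,
\end{equation}
where $Y_{u,s}$ is the functional $Y_s$ of the path $B_{u+\cdot}-B_u$. Since $E[Y_{u,s}]=E[Y_s]$ and $\nu$ has mass $\pi\beta$, taking expectations gives (\ref{free}).

Up to time $u+s<t$ the bridge has density $p_{t-u-s}(\x-B_{u+s})/p_t(\x)$ with respect to the free motion. Integrating out $B_u$, which is independent of the later increments, we find
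\[
E[Y_{u,s}\mid B_t=\x]=\frac{E[Y_s\,p_{t-s}(\x-B_s)]}{p_t(\x)}
=\frac{t}{t-s}\cdot\frac{E[Y_s\,w(t-s,\x-B_s)]}{w(t,\x)} .
\]
This does not depend on $u$, so (\ref{pinned}) also follows from (\ref{path}).
\end{proof}

\begin{Lem}\label{lem2}
{\rm (i)} $\int(s\wedge1)\,d\nu+\int\y^2\,d\nu\le C$, uniformly in $\beta$.

{\rm (ii)} If $f$ is bounded on $[1,\infty)$ and has finitely many discontinuities, then
\[
\lim_{\beta\to\infty}\int_{s>1}f(s)\,d\nu=\int_1^\infty f(s)\,|A''(s)|\,ds .
\]
Moreover $\int_t^\infty|A''(s)|\,ds=A'(t)$.
\end{Lem}

\begin{proof}
(i) By (\ref{free}) the first integral is at most $A(1)$. For $|\y|\le2$ and $s>0$ we have $\y^2/5\le1-e^{-\y^2/2}\le1-w(1-s,-\y)$. So (\ref{pinned}) with $t=1$, $\x=0$ bounds the second integral by $5A(1,0)$.

(ii) By (\ref{free}), $A_\beta$ is concave and $A_\beta'(t)=\nu\{s>t\}$. When concave functions converge pointwise to a differentiable function, the limit is concave and the derivatives converge. With (\ref{crude}) this gives
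\[
\nu\{s>t\}\longrightarrow A'(t)=\int_t^\infty|A''(s)|\,ds\qquad(t>0).
\]
Thus on $(1,\infty)$ the $s$-marginal of $\nu$ converges weakly to the finite measure $|A''(s)|\,ds$, which has no atoms.
\end{proof}

\section{The sausage of the Brownian bridge}

\subsection{Reduction to the free motion}

\begin{Lem}\label{lem4}
Let $t\ge2$, $\x\in\R^2$ and $a=\x^2/2t$. Then
\[
\big|A(t,\x)-tA'(t)-tJ\big|\le Ce^{a},\qquad\text{where}\quad
J=\int_1^t\big(1-e^{-as/(t-s)}\big)|A''(s)|\,ds .
\]
\end{Lem}

\begin{proof}
By the symmetry of $\nu$, the integral in (\ref{pinned}) equals
\begin{equation}\label{split}
\int\big[w(t,\x)-w(t-s,\x)\big]\,d\nu+\int D\,d\nu,
\end{equation}
where
\[
D=w(t-s,\x)-\tfrac12w(t-s,\x+\y)-\tfrac12w(t-s,\x-\y).
\]
For $u>0$, the derivative $\partial_uw(u,\x)$ and the second derivative of $w(u,\cdot)$ in any unit direction are at most $1/u$ in absolute value. Hence $|D|\le1\wedge\frac{\y^2}{2(t-s)}$ for $s<t$, while $D=0$ for $s\ge t$. It follows that
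\[
\int|D|\,d\nu\le\frac1t\int\y^2\,d\nu+\int_{t/2<s<t}\Big(1\wedge\frac2{t-s}\Big)d\nu .
\]
The first term is at most $C/t$ by Lemma \ref{lem2}(i). The limit of the second as $\beta\to\infty$ is at most $C/(t\lg t)$, by Lemma \ref{lem2}(ii) and (\ref{crude}).

In the first integral of (\ref{split}), the range $s\le1$ contributes at most $(t-1)^{-1}\int(s\wedge1)\,d\nu\le C/t$. Since $w(t-s,\x)=w(t,\x)e^{-as/(t-s)}$ for $s<t$, Lemma \ref{lem2}(ii) shows that the contribution of $s>1$ tends to $w(t,\x)[J+A'(t)]$. Multiply by $t/w(t,\x)=te^a$ and let $\beta\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

Here $a<M^2/2$, so Lemma \ref{lem4} and (\ref{A1}) give
\begin{equation}\label{last}
A(t,\x)=2\pi tN(\kappa t)+tJ+O(1).
\end{equation}
If $\x=0$, then $J=0$ and we are done. Let $\x\ne0$.

For $s\le t/2$ we have $1-e^{-as/(t-s)}\le2as/t$. By (\ref{crude}) this range contributes $O(a/(\lg t)^2)$ to $J$. By (\ref{A2}) and the substitution $v=(t-s)/s$, the range $s>t/2$ contributes
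\[
\frac{2\pi}{(\lg t)^2}\Big(1+O\Big(\frac1{\lg t}\Big)\Big)\int_0^1\frac{1-e^{-a/v}}{1+v}\,dv .
\]
Dropping the denominator $1+v$ changes the last integral by at most $a$, and
\[
\int_0^1(1-e^{-a/v})\,dv=a\int_a^\infty\frac{1-e^{-u}}{u^2}\,du=a\Big[\lg\frac1a+O(1)\Big]
\]
uniformly for $0<a<M^2/2$. As $2ta=\x^2$, we conclude that
\[
tJ=\frac{\pi\x^2}{(\lg t)^2}\Big(1+O\Big(\frac1{\lg t}\Big)\Big)\Big[\lg\frac{t}{\x^2}+O(1)\Big].
\]
If $|\x|\ge1$, the square bracket is $O(\lg t)$, so the factor $1+O(1/\lg t)$ is absorbed into its error term. If $|\x|<1$, both $tJ$ and the second term in Theorem \ref{thm2} are $O(1)$. In either case (\ref{last}) is the asserted formula. \qed

\begin{thebibliography}{99}

\bibitem{BB} M. van den Berg and E. Bolthausen, On the expected volume of the Wiener sausage for a Brownian bridge, Math. Z. {\bf 224} (1997), 33--48.

\bibitem{DE} A. Dvoretzky and P. Erd\H{o}s, Some problems on random walk in space, Proc. Second Berkeley Symp. Math. Statist. Probab. (1951), 353--367.

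\bibitem{H} Y. Hamana, On the range of pinned random walks, Tohoku Math. J. {\bf 58} (2006), 329--357.

\bibitem{IM} K. It\^o and H. P. McKean, {\it Diffusion Processes and Their Sample Paths}, Springer, 1965.

\bibitem{K} M. Kac, Probabilistic methods in some problems of scattering theory, Rocky Mountain J. Math. {\bf 4} (1974), 511--537.

\bibitem{LG} J.-F. Le Gall, Wiener sausage and self-intersection local times, J. Funct. Anal. {\bf 88} (1990), 299--341.

\bibitem{M} I. McGillivray, The spectral shift function for planar obstacle scattering at low energy, arXiv:1111.4377.

\bibitem{RS} R. H. Ritchie and A. Y. Sakakura, Asymptotic expansions of solutions of the heat conduction equation in internally bounded cylindrical geometry, J. Appl. Phys. {\bf 27} (1956), 1453--1459.

\bibitem{S} F. Spitzer, Electrostatic capacity, heat flow, and Brownian motion, Z. Wahrsch. Verw. Gebiete {\bf 3} (1964), 110--121.

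\bibitem{U1} K. Uchiyama, The mean number of sites visited by a pinned random walk, Math. Z. {\bf 261} (2009), 277--295.

\bibitem{U2} K. Uchiyama, Asymptotic estimates of the distribution of Brownian hitting time of a disc, J. Theoret. Probab. {\bf 25} (2012), 450--463.

\bibitem{U} K. Uchiyama, The expected area of the Wiener sausage swept by a disc, Stochastic Process. Appl. {\bf 123} (2013), 191--211; arXiv:1210.6752.

\bibitem{U3} K. Uchiyama, The Brownian hitting distributions in space-time of bounded sets and the expected volume of the Wiener sausage for a Brownian bridge, arXiv:1406.1307.

\bibitem{W} G. N. Watson, {\it A Treatise on the Theory of Bessel Functions}, 2nd ed., Cambridge Univ. Press, 1944.

\end{thebibliography}

\end{document}
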